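# Ground states of the wide soft-committee machine: replica symmetry in noisy regression and condensation in classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study zero temperature learning in a soft-committee machine with $N$ inputs and $K$ hidden units from $P=\alpha NK$ examples, without replicas and without a symmetry Ansatz. For noisy regression we prove that the replica symmetric solution of Ahr, Biehl and Urbanczik gives the global minimum of the training error when $1\ll K\ll N$ and $\alpha$ exceeds a threshold independent of $K$. All nearly optimal students then coincide asymptotically, up to a permutation of the hidden units. For classification we prove that their solution is not the ground state: a vanishing fraction of the hidden units can condense and lower the training error by a finite amount. The equivalence with noisy regression fails, and the classification error stays bounded away from zero as $\alpha\to\infty$, however the labels are scaled.

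---

Multilayer networks with smooth activation functions are commonly trained on a quadratic cost, whether the targets are real numbers or class labels. For $P$ examples $(\xi_\mu,\theta_\mu)$ with $\xi_\mu\in\mathbb R^N$ and a network with output $\sigma$, this cost is the *training error*
$$\epsilon_t=\frac1{2P}\sum_{\mu=1}^P\big(\sigma(\xi_\mu)-\theta_\mu\big)^2 .\tag{1}$$
The targets come from a teacher $\tau$. In the *regression problem*, $\theta=\tau(\xi)+\gamma\nu$ with independent standard normal noise $\nu$. Performance is measured by the *prediction error* $\epsilon_p=\frac12\langle(\sigma-\theta)^2\rangle$, where brackets denote the average over a new example. In the *classification problem*, $\theta=\lambda\,\mathrm{sgn}\,\tau(\xi)$, and the *classification error* $\epsilon_c$ is the probability that $\sigma\tau<0$.

Ahr, Biehl and Urbanczik [1] treated both problems for wide soft-committee machines. They used replicas and a site-symmetric Ansatz, in which all hidden units play the same role, and reached two conclusions. First, the ground state is replica symmetric for large $\alpha$. Second, classification with $\lambda=\lambda_0=\sqrt{\pi/6}$ is equivalent to regression with $\gamma^2=\gamma_0^2=\pi/6-1/3$, so that $\epsilon_c\propto\alpha^{-1/2}$.

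Replica theories have since been extended to general activations and costs [2] and to $K\propto N$ [3]. Proofs cover Bayes-optimal learning at fixed $K$ [4], non-convex costs with one or a fixed number of hidden units [5–8], and wide networks with quadratic activation, where training reduces to a convex problem [9]. Here we prove the first conclusion of [1] and disprove the second. To our knowledge this is the first proof of a replica formula for the global minimum of (1) at diverging width, with $P\propto NK$ and a non-quadratic activation.

A student is a $K\times N$ matrix $W$ whose rows $w_i$ are arbitrary unit vectors. Its output is
$$\sigma_W(\xi)=\frac1{\sqrt K}\sum_{i=1}^K g(w_i\cdot\xi),\qquad g(x)=\mathrm{erf}(x/\sqrt2).\tag{2}$$
The teacher is $\tau=\sigma_B$, where $B$ has orthonormal rows $b_i$. Inputs are standard Gaussian. We split off the linear part of the activation, $g(x)=ax+\varphi(x)$ with $a=1/\sqrt\pi$. For standard normals $x,y$ with correlation $q$,
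$$\langle\varphi(x)\varphi(y)\rangle=z(q):=\frac2\pi\Big(\arcsin\frac q2-\frac q2\Big),\qquad \langle\varphi'(x)\varphi'(y)\rangle=z'(q).\tag{3}$$
The distance between two students is given by $d(W,W')^2=\min_\pi K^{-1}\sum_i|w_{\pi(i)}-w'_i|^2$, the minimum being over permutations.

Averages over the training set are written $\langle\cdot\rangle_P$, with $\|f\|_P^2=\langle f^2\rangle_P$. The letters $c,C$ denote positive absolute constants, and $A\lesssim A'$ means $A\le CA'$. The symbols $o(\cdot)$ and $O(\cdot)$ are meant in probability and may depend on fixed parameters. For matrices they refer to the operator norm. Bounds on random quantities hold with probability tending to one. A *ground state* is any sequence of students with $\epsilon_t\le\min\epsilon_t+o(1)$.

For a specialization $\Delta\in(0,1)$ put $\rho^2=1-\Delta^2$ and $s^2=\gamma^2+2z(1)-2z(\Delta)$. The replica symmetric zero temperature functional of [1] reads
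$$2\epsilon_t=\frac{s^2}{1+z'(1)\hat\eta}-\frac{\rho^2}{\alpha\hat\eta}.$$
(The function $z$ of [1] is ours divided by $z(1)$; the prefactor $3/\pi$ printed there should be $3/(\pi-3)$.) Its saddle point satisfies
$$\alpha\rho^2z'(\Delta)^2=z'(1)\,\Delta^2s^2\tag{4}$$
and has the value
$$\epsilon_*=\tfrac12\Big(s-\rho\sqrt{z'(1)/\alpha}\Big)^2 .\tag{5}$$
We take $\Delta$ to be the largest root of (4) in $(0,1)$. Compare the two sides at $\rho=0$ and at $\rho^2=C\gamma^2/\alpha$. For $\alpha\ge C_0(1+\gamma^2)$ with $C_0$ large, this shows that the root exists and that $\rho^2\lesssim\gamma^2/\alpha$.

**Theorem 1 (regression).** *There are absolute constants $C_0,c>0$ with the following property. Let $\gamma>0$, $\alpha\ge C_0(1+\gamma^2)$, $K\to\infty$ and $K/N\to0$. Then there is a student $W^\circ$, depending on the data, such that $\epsilon_t(W^\circ)\to\epsilon_*$ and, simultaneously for all students $W$,*
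$$\epsilon_t(W)\ge\epsilon_*+c\,d(W,W^\circ)^2-o(1).\tag{6}$$
*Every ground state satisfies $K^{-1}\sum_i|w_i\cdot b_i-\Delta|\to0$ after relabeling. The law of its error $\sigma_W-\tau$ on a new input converges in Wasserstein-1 distance to a centered Gaussian of variance $s^2-\gamma^2$.*

Inequality (6) expresses replica symmetry: any two ground states are at distance $o(1)$. For large $\gamma$ the threshold has the right order, because (4) has no root in $(0,1)$ when $\alpha<\gamma^2/z'(1)$.

**Theorem 2 (classification).** *Let $K\to\infty$ with $K\le N$.*

*(a) For $\lambda=\lambda_0$ and every $\alpha>0$,*
$$\min\epsilon_t\le\tfrac12\gamma_1^2+o(1),\qquad \gamma_1^2=\tfrac13\arccos\tfrac3\pi-z(1)\approx0.085 .$$

*(b) For every $\lambda>0$ there are $\alpha_\lambda,c_\lambda>0$ such that, for $\alpha\ge\alpha_\lambda$, every ground state has $\epsilon_c\ge c_\lambda$ with probability tending to one.*

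Since $\gamma_0^2\approx0.190$, the training error for classification at large $\alpha$ is less than half that of the supposedly equivalent regression problem. At $\alpha=25$ and $\gamma=\gamma_0$, equation (4) reproduces the value $\Delta\approx0.87$ of [1], and (5) gives $0.091$. Part (a) gives at most $0.043$.

Besides standard Gaussian concentration and random matrix bounds [10], we use three published tools.

(i) *Chaining* (Bernstein's inequality and Theorem 3.5 of [11]). Let $F_p$ be functions of one example, indexed by $p$ in a product of two unit balls of $\mathbb R^N$, with $F_0=0$. Suppose that $F_p-F_{p'}$ has $L^2$ norm at most $A|p-p'|$ and sub-exponential norm at most $A'|p-p'|$. Then, in mean and with probability tending to one,
$$\sup_p|\langle F_p\rangle_P-\langle F_p\rangle|\lesssim A\sqrt{N/P}+A'N/P.\tag{7}$$

(ii) *Symmetrization and contraction* [12]. Let $\varepsilon_\mu$ be independent random signs. For any class of functions $f$, we have $\mathbb E\sup|\langle f\rangle_P-\langle f\rangle|\le2\,\mathbb E\sup|\langle\varepsilon f\rangle_P|$. The right side at most doubles if $f$ is replaced by $\Psi(f,\xi)$, where $\Psi$ is 1-Lipschitz in $f$ and vanishes at $f=0$.

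(iii) *Second order Poincaré inequality* (Theorem 2.2 of [13]). Let $F$ be a function of a standard Gaussian vector with variance $\varsigma^2$, gradient bounded by $k_1$ and Hessian bounded by $k_2$. Its law is within total variation distance $2\sqrt5\,k_1k_2/\varsigma^2$ of the Gaussian with the same mean and variance.

We begin with regression. The first step shows that the training set determines the weights, with a constant independent of $K$. The passage through the $L^1$ norm follows the small-ball method [14].

**Lemma 1.** *For $\alpha\ge C_0$, uniformly over all students $W$ and all $W'$ with orthonormal rows,*
$$d(W,W')+\langle|\sigma_W-\sigma_{W'}|\rangle\le C\|\sigma_W-\sigma_{W'}\|_P+o(1).\tag{8}$$

*Proof.* Put $F=\sigma_W-\sigma_{W'}$. We first show that
$$\langle|F|\rangle\ge c\,d(W,W')-o(1).\tag{9}$$
Let $V$ be spanned by the right singular vectors of $W$ with singular value above $K^{1/8}$. Since $\mathrm{tr}\,W^TW=K$, we have $\dim V\le K^{3/4}$. Condition on the projection $\xi_V$ of the input, and let $\varsigma(\xi_V)$ be the conditional standard deviation of $F$. In the remaining variables, $F$ has gradient $\lesssim K^{1/8}$ and Hessian $\lesssim K^{-1/4}$. By (iii), $|F|\ge c\varsigma$ with conditional probability at least $1/2$ whenever $\varsigma\ge CK^{-1/16}$, whatever the conditional mean. Hence $\langle|F|\rangle\ge c\langle\varsigma\rangle-o(1)$.

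We bound $\langle\varsigma\rangle$ from below with a test function. Move the $V$-components of the rows of $W'$ isometrically into a subspace orthogonal to $V$ and to these rows. This gives orthonormal vectors $e_j\perp V$ with $\sum_j|e_j-w_j'|^2\le2K^{3/4}$.

Fix a small absolute constant $\delta_0$. Let $I$ be the set of $j$ for which some row of $W$ lies within $\delta_0$ of $e_j$, and relabel so that $w_j$ is such a row. Put
$$v_j=w_j-e_j,\qquad D=\sum_{j\in I}|v_j|^2+|I^c| .$$
Then $d(W,W')\le2\sqrt{D/K}+o(1)$. For $j\in I$, let $p_j$ be the projection of $w_j$ on $V$, and let $y_j$ be its component orthogonal to $V$ and $e_j$. Then $|v_j|^2/2\le|p_j|^2+|y_j|^2\le|v_j|^2$. With the Hermite polynomials $H_2=x^2-1$ and $H_3=x^3-3x$, define
$$\sqrt K\,T=\sum_{j\notin I}H_3(e_j\cdot\xi)-\sum_{j\in I}H_2(e_j\cdot\xi)\big(y_j\cdot\xi+|p_j|\,\mathrm{sgn}(p_j\cdot\xi)\big).$$
Given $\xi_V$, the function $T$ has mean zero and variance at most $6D/K$. Gaussian integration by parts gives, for unit vectors $w$,
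$$\Phi(w):=\sqrt K\langle g(w\cdot\xi)T\rangle=\sum_{j\in I}(w\cdot e_j)^2\ell_j(w)-c_3\sum_{j\notin I}(w\cdot e_j)^3,$$
where
$$c_3=-\langle g'''\rangle=\frac1{2\sqrt\pi},\qquad \ell_j(w)=c_3\,y_j\cdot w+\frac{p_j\cdot w}{\pi\sqrt{2-(p_j\cdot w)^2/|p_j|^2}} .$$
The last term is zero if $p_j=0$. We have $|\ell_j|\le C\delta_0$, $\ell_j(e_j)=0$ and $\ell_j(w_j)\ge c|v_j|^2$.

For $i\in I$ it follows that $\Phi(w_i)-\Phi(e_i)\ge(c-C\delta_0)|v_i|^2$. For $i\notin I$, put $\vartheta=\sum_{j\in I}(w_i\cdot e_j)^2$. Since $w_i\cdot e_j\le1-\delta_0^2/2$ for all $j\notin I$, and $\delta_0$ is small,
$$\Phi(w_i)-\Phi(e_i)\ge c_3-C\delta_0\vartheta-c_3(1-\delta_0^2/2)(1-\vartheta)\ge c_3\delta_0^2/2 .$$
The function $\Phi$ is $C$-Lipschitz on the sphere, so replacing $e_i$ by $w_i'$ costs $CK^{-1/8}$ on average. Therefore
$$cD/K-CK^{-1/8}\le\langle FT\rangle\le\langle\varsigma\rangle\sqrt{6D/K},$$
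which proves (9).

Now consider all pairs with $K^{-1}\sum_i|w_i-w_i'|^2\le\delta$. By (ii), the mean value theorem and (7),
$$\mathbb E\sup\big|\langle|F|\rangle_P-\langle|F|\rangle\big|\le4\sqrt{K\delta}\;\mathbb E\sup_{|w|,|v|\le1}\big|\langle\varepsilon\,g'(w\cdot\xi)\,v\cdot\xi\rangle_P\big|\lesssim\sqrt{\delta/\alpha}.$$
One example changes the supremum by at most $2\sqrt K/P$, so its fluctuations are $o(1)$. Using finite grids of values of $\delta$, we obtain
$$\langle|F|\rangle\le\|F\|_P+C\,d(W,W')/\sqrt\alpha+o(1).$$
Together with (9) this gives (8). ∎

*Proof of Theorem 1.* We construct a nearly stationary student and then compare it with all others. The construction is Bolthausen's conditioning scheme [15], written as a Householder reduction of a Gaussian matrix [16]. Conditioning on such a scheme was used to prove local convexity in [17]. Here the comparison must be global and uniform in $K$.

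*The student.* Define
$$S(q)=\gamma^2+z(1)-2z(\Delta)+z(\Delta^2+\rho^2q),\qquad \psi(q)=\frac{S(q)S'(q)}{S(1)S'(1)} .$$
Write $z(q)=\sum_kz_kq^k$, where $z_k\ge0$. Then $S(0)=\gamma^2+\sum_kz_k(1-\Delta^k)^2>0$, so all Taylor coefficients of $\psi$ are positive. Moreover $\psi(1)=1$ and
$$\psi'(1)=\rho^2\Big(\frac{z'(1)}{s^2}+\frac{z''(1)}{z'(1)}\Big)\lesssim\frac{1+\gamma^2}\alpha ,$$
which is less than one for large $C_0$. By convexity, the iterates of $\psi$ starting from $0$ increase to $1$.

Fix $n$. Choose unit vectors $x^0,\dots,x^{n+1}$, with coordinates numbered $0,\dots,n+1$, as follows. The vector $x^0$ is supported on coordinate $0$, the vector $x^{k+1}$ is supported on coordinates $1,\dots,k+1$, and
$$x^{k+1}\cdot x^{l+1}=\psi(x^k\cdot x^l).$$
This is a Cholesky factorization. It exists and the vectors are linearly independent by induction, because the matrix $(\psi(x^k\cdot x^l))$ dominates $\psi'(0)\,(x^k\cdot x^l)$. Since $x^0\cdot x^1=0$, we have $x^k\cdot x^{k+1}\to1$.

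Let $\Pi=I-\mathbf 1\mathbf 1^T/K$. Choose $K\times N$ matrices $Y_0,\dots,Y_{n+1}$ with $Y_kY_l^T=\delta_{kl}\Pi$ and $Y_kB^T=0$, and put
$$X^k=\sum_lx^k_lY_l,\qquad W^k=(\Delta\Pi+I-\Pi)B+\rho X^k .$$
Each $W^k$ has orthonormal rows with the same sum as the rows of $B$. Thus $\sigma_{W^k}$ and $\tau$ have the same linear part.

*The data.* Let $G$ be a standard Gaussian $P\times N$ matrix with rows $\eta_\mu$. Write $[\,\cdot\,]$ for clipping to the interval $[-L,L]$, where $L=K^{1/20}$. For $k\le n$ define
$$r^k=\big[\gamma\nu+\tau(\eta)-\sigma_{W^k}(\eta)\big],\qquad U^k=r^k\,\Pi\,\varphi'(W^k\eta)\in\mathbb R^K .$$
We also write $U^k$ for the $P\times K$ matrix with these rows. Before clipping, $r^k$ is a centered $C(1+\gamma)$-Lipschitz function of Gaussian variables. Clipping therefore changes population averages by less than any power of $1/K$.

By permutation symmetry, the population average of $U^k(U^l)^T$ is a multiple of $\Pi$. Put $q=x^k\cdot x^l$. By (3), $\langle r^kr^l\rangle\to S(q)$. By Gaussian concentration, $K^{-1}\varphi'(W^k\eta)^T\Pi\varphi'(W^l\eta)\to z'(\Delta^2+\rho^2q)$. The product of these limits is $s^2z'(1)\psi(q)$. The rows of $U^k$ are sub-Gaussian with constant $CL$, and $L^2\sqrt{K/P}\to0$. Hence
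$$P^{-1}(U^k)^TU^l=s^2z'(1)\,(x^{k+1}\cdot x^{l+1})\,\Pi+o(1).$$
Block Gram–Schmidt orthogonalization gives matrices $\hat U_k$, determined by $U^0,\dots,U^k$, with $\hat U_k^T\hat U_l=\delta_{kl}\Pi$ and
$$U^k=s\sqrt{Pz'(1)}\Big(\sum_lx^{k+1}_{l+1}\hat U_l+o(1)\Big).\tag{10}$$

Let $\Pi_{>k}$ project $\mathbb R^N$ onto the orthogonal complement of the rows of $B,Y_0,\dots,Y_k$. Let $T_k$ be independent square roots of Wishart matrices on $\mathbf 1^\perp$ with $\mathrm{rank}\,\Pi_{>k}$ degrees of freedom. Define
$$\Xi=G+\sum_{k=0}^n\hat U_k\big(T_kY_{k+1}-\hat U_k^TG\,\Pi_{>k}\big).\tag{11}$$
Up to a random rotation fixing the teacher, $(\Xi,\nu)$ has the law of the true inputs and noise.

To see this, add the terms of (11) one at a time. Before adding term $k$, condition on $\nu$, $G(I-\Pi_{>k})$ and $T_0,\dots,T_{k-1}$. This fixes $\hat U_0,\dots,\hat U_k$. The unrevealed part of the current matrix is
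$$\hat U_k\hat U_k^TG\,\Pi_{>k}+\Big(I-\sum_{l\le k}\hat U_l\hat U_l^T\Big)G\,\Pi_{>k},$$
a sum of two independent Gaussian matrices. A rotation of the range of $\Pi_{>k}$, depending only on the first, turns it into $\hat U_kT_kY_{k+1}$ in law. It leaves the law of the second unchanged. This proves the claim, and we may take the rows of $\Xi$ as the inputs $\xi_\mu$.

Since $K=o(N)$, we have $T_k=\sqrt N\,\Pi+o(\sqrt N)$, and the Gaussian blocks with $O(K)$ rows and columns are $o(\sqrt N)$. With $Q=\sum_k\hat U_k\hat U_k^T$, it follows that
$$\Xi=G+\sqrt N\sum_k\hat U_kY_{k+1}-QG\,\Pi_{>n+1}+o(\sqrt N),\qquad\|\Xi-G\|\le3\sqrt N .\tag{12}$$
Also $\Xi B^T=GB^T$ exactly.

By a diagonal argument we now let $n\to\infty$ slowly, so that $X^{n+1}-X^n=o(1)$ and $U^n-U^{n-1}=o(\sqrt P)$. Write $W^\circ,X,U,r$ for $W^n,X^n,U^n,r^n$, and put $h=W^\circ\eta$. Equations (10) and (12), with $QU=U$, give
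$$(\Xi-G)(W^\circ)^T=\kappa K^{-1/2}U+o(\sqrt N),\qquad\kappa=\frac{\rho}{s\sqrt{\alpha z'(1)}},\tag{13}$$
$$\frac{\sqrt K}PU^T\Xi=\frac{\sqrt K}PU^TG(I-\Pi_{>n+1})+s\sqrt{z'(1)/\alpha}\;X+o(1).\tag{14}$$

*The training error of $W^\circ$.* The linear part of $\sigma_{W^\circ}$ is the same at $\xi_\mu$ and $\eta_\mu$. Its nonlinear part is a $C$-Lipschitz function of the $K$ fields. The error term in (13) has squared Frobenius norm $o(P)$, so it contributes $o(1)$ in $\|\cdot\|_P$. The main term shifts the output by
$$\kappa r\,K^{-1}\varphi'(h)^T\Pi\varphi'(h)+O(L^2/\sqrt K).$$
With $\chi=\kappa z'(1)\in(0,1)$ we conclude that
$$\|\theta-\sigma_{W^\circ}-(1-\chi)r\|_P=o(1).\tag{15}$$
Hence $\epsilon_t(W^\circ)\to\frac12(1-\chi)^2s^2=\epsilon_*$.

*The potential felt by one hidden unit.* Put $\Lambda(w)=\sqrt K\,\langle r\,\varphi(w\cdot\xi)\rangle_P$, and let $\nabla_{\!\perp}$ denote the gradient along the unit sphere. We claim that
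$$\sqrt K\,|\langle r\xi\rangle_P|+\sup_{|w|\le1}\|\nabla^2\Lambda(w)\|\lesssim\frac{1+\gamma}{\sqrt\alpha},\tag{16}$$
$$\sum_i|\nabla_{\!\perp}\Lambda(w_i^\circ)|^2=o(K).\tag{17}$$
Both rest on the following population formula, which holds up to the negligible effect of clipping:
$$\sqrt K\langle r\,\varphi(w\cdot\eta)\rangle=\sum_l\big(z(\hat w\cdot b_l)-z(\hat w\cdot w_l^\circ)\big),\qquad\hat w=w\sqrt{\frac2{1+|w|^2}} .\tag{18}$$
The function $y\mapsto\sum_lz(y_l)$ has its first three derivatives bounded by $C$ on the unit ball, and $\|B-W^\circ\|\le\sqrt2\rho$. The Hessian of (18) is therefore $\lesssim\rho\lesssim\gamma/\sqrt\alpha$.

The first term of (16) is bounded by (7) and (12), because $\langle r\eta\rangle$ vanishes up to clipping. For the second we must bound $\sqrt K\langle r\,g''(w\cdot\xi)(v\cdot\xi)^2\rangle_P$ for $|w|,|v|\le1$. We make three replacements.

First we replace $(v\cdot\xi)^2$ by $[v\cdot\xi]^2$. The error is $\lesssim\sqrt KL\,\|(|v\cdot\xi|-L/2)_+\|_P^2$. The norm is convex in $v$, and the unit ball lies in the convex hull of $5^N$ vectors of length $2$. Gaussian concentration at these vectors bounds its square by $CN/P$. The error is $o(1)$.

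Next we replace $\xi$ by $\eta$. Put $d_w=w\cdot(\xi-\eta)$ and define $d_v$ likewise. By (12), both have $\|\cdot\|_P$ norm at most $3\sqrt{N/P}$. Each summand changes by at most
$$C|r|\big(1+[v\cdot\eta]^2\big)\big(|d_w|+|d_v|\big)+CL\,d_v^2 .$$
By (7) with $A'\lesssim L^5$, we have $\|r(1+[v\cdot\eta]^2)\|_P\lesssim1+\gamma$ uniformly in $v$. The Cauchy–Schwarz inequality bounds the total error by $C(1+\gamma)/\sqrt\alpha$.

Finally we pass to the population average, using (7) with $A\lesssim1+\gamma$ and $A'\lesssim L^3$. This costs $C(1+\gamma)/\sqrt\alpha$ and leaves the Hessian of (18). Thus (16) holds.

For (17), expand with (13):
$$r\varphi'(w_i^\circ\cdot\xi)=U_i+U_i'+r\,e_i,\qquad U_i'=\frac rK\sum_j\varphi'(h_j)+\frac{\kappa}{\sqrt K}\,r\varphi''(h_i)U_i .$$
The remainders satisfy $\sum_{\mu,i}e_{\mu i}^2=o(NK)$. The vectors $\nabla\Lambda(w_i^\circ)$ are the rows of the matrix obtained by multiplying this expansion by $\xi$ and applying $\sqrt K\langle\cdot\rangle_P$. We estimate its three parts in Frobenius norm.

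* By (7) and (12), $\|\mathrm{diag}(r)\,\Xi\|=O(\sqrt P)$. The remainders therefore contribute $o(\sqrt K)$.
* Each $U_i'$ is $O(K^{-1/2})$ in $L^4$. Replacing $\xi$ by $\eta$, and then the average by its mean, costs $O(1)$.
* For $U$ we use (14). Its first term differs from its mean by a matrix of mean square norm $O(nK^2/N)=o(K)$.

Let $X_i$ be the rows of $X$. Up to errors whose squares sum to $o(K)$, we obtain
$$\nabla\Lambda(w_i^\circ)=\sqrt K\langle r\varphi'(h_i)\eta\rangle+\kappa\langle r^2\varphi''(h_i)\varphi'(h_i)\eta\rangle+s\sqrt{z'(1)/\alpha}\;X_i .$$
By (18), the tangential part of the first term is that of $z'(\Delta)b_i$, up to $O(1/K)$. The component of the second term along a unit vector $e\perp w_i^\circ$ is $2\kappa\langle r\,(\partial_er)\,\varphi''(h_i)\varphi'(h_i)\rangle$. This is $O(K^{-1/2})$, since $\langle(\partial_er)^2\rangle\le4z'(1)/K$.

What remains is $z'(\Delta)b_i+s\sqrt{z'(1)/\alpha}\,X_i$. Equation (4) says precisely that this vector is parallel to $\Delta b_i+\rho X_i=w_i^\circ+O(K^{-1/2})$. This proves (17).

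*Comparison with all students.* Relabel $W$ so that it attains $d=d(W,W^\circ)$. Put $v_i=w_i-w_i^\circ$ and $F=\sigma_W-\sigma_{W^\circ}$. We have $w_i^\circ\cdot v_i=-|v_i|^2/2$ and $\nabla\Lambda(0)=\varphi'(0)\sqrt K\langle r\xi\rangle_P$, so (16) also bounds the radial part of $\nabla\Lambda$. Taylor's formula and (17) give
$$\frac1K\sum_i\big(\Lambda(w_i)-\Lambda(w_i^\circ)\big)\le C\,\frac{1+\gamma}{\sqrt\alpha}\,d^2+o(1).$$
The left side equals $\langle rF\rangle_P-\zeta\cdot\langle r\xi\rangle_P$, where $\zeta=\langle F\xi\rangle$ is the coefficient of the linear part of $F$. Since $|F|\le2\sqrt K$, we have $|\zeta|\le K^{1/4}\langle|F|\rangle+o(1)$. By (8) and (16), $\zeta\cdot\langle r\xi\rangle_P=o(1)(1+\|F\|_P)$. Using (15), and then (8) with $C_0$ large,
$$\begin{aligned}2\epsilon_t(W)-2\epsilon_t(W^\circ)&=\|F\|_P^2-2\langle(\theta-\sigma_{W^\circ})F\rangle_P\\&\ge\|F\|_P^2-C\,\frac{1+\gamma}{\sqrt\alpha}\,d^2-o(1)(1+\|F\|_P)\\&\ge\tfrac12\|F\|_P^2-o(1).\end{aligned}$$
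With (8) this proves (6). It also shows that $d\to0$ and $\langle|F|\rangle\to0$ for every ground state. Finally, $w_i^\circ\cdot b_i\to\Delta$, and $\sigma_{W^\circ}-\tau$ is centered with variance tending to $s^2-\gamma^2$. It is asymptotically Gaussian by (iii), since its gradient is bounded and its Hessian is $O(K^{-1/2})$. ∎

We turn to classification. Write
$$\tau=at+u,\qquad t=\bar b\cdot\xi,\qquad\bar b=\frac1{\sqrt K}\sum_jb_j,\qquad u=\frac1{\sqrt K}\sum_j\varphi(b_j\cdot\xi).$$
By the central limit theorem, $t$ and $u$ become independent Gaussians of variances $1$ and $z(1)$.

The site-symmetric Ansatz misses the following freedom of the student. Condensation of hidden units was recently found by sampling and replica methods in Bayesian networks with trainable output weights and $P\propto N$ [18]. There a few units acquire large output weights. Here the output weights are fixed, and groups of order $\sqrt K$ units play that role.

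**Lemma 2.** *Let $f$ be an odd function with $\langle f(t)^2\rangle<\infty$, and let $\|\sigma_W\|_P=O(1)$. Changing $o(K)$ rows of $W$ yields a student $W'$ with $\|\sigma_{W'}-\sigma_W-f(t)\|_P=o(1)$.*

*Proof.* For $|x|<1$ let $g_x(t)$ be the average of $g(xt+\sqrt{1-x^2}\,y)$ over a standard normal $y$. Its $k$-th Hermite coefficient is $x^k$ times that of $g$, which is nonzero for every odd $k$. Hence the $g_x$ span a dense subspace of the odd functions. Since $g_{-x}=-g_x$, we can approximate $f$ within any $\delta$ by a finite sum $\sum_la_lg_{x_l}$ with $a_l>0$.

For each $l$ take $\lfloor a_l\sqrt K\rfloor$ new units $x_l\bar b+\sqrt{1-x_l^2}\,e$. Each unit gets its own vector $e$ from an orthonormal system orthogonal to $\bar b$. Given $t$, their outputs are independent. Together they contribute $\sum_la_lg_{x_l}(t)+O(K^{-1/4})$ in $L^2$.

To make room for these $m=O(\sqrt K)$ units, delete $m$ rows of $W$ chosen uniformly at random. At each example the deleted output has mean $(m/K)\sigma_W$ and variance at most $m/K$. For some choice of rows its $\|\cdot\|_P$ norm is therefore $o(1)$. Now let $\delta\to0$ slowly. ∎

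*Proof of Theorem 2.* For (a), apply Lemma 2 to $W=B$ with $f(t)=\lambda g\big(at/\sqrt{z(1)}\big)-at$. The new output is, up to $o(1)$,
$$\lambda g\big(at/\sqrt{z(1)}\big)+u .\tag{19}$$
Its first term is the limiting conditional mean of the label given $t$, and has mean square $\frac2\pi\lambda^2\arcsin\frac3\pi$. Also $\langle\theta u\rangle\to z(1)\lambda/\lambda_0$. Hence
$$2\epsilon_t\to\frac{2\lambda^2}\pi\arccos\frac3\pi+z(1)\Big(1-\frac{2\lambda}{\lambda_0}\Big),$$
which equals $\gamma_1^2$ at $\lambda=\lambda_0$.

For (b) we show that perfect classification would force a function of $t$ to vary more sharply than any student allows. We need four estimates.

*Stationarity.* A ground state has $\|\sigma_W\|_P$ bounded by a constant depending only on $\lambda$. Apply Lemma 2 with $f=\pm\delta\sin kt$ and let $\delta\to0$. This gives
$$\langle(\theta-\sigma_W)\sin kt\rangle_P=o(1)\qquad\text{for every fixed }k.\tag{20}$$

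*Uniform convergence.* Let $\Psi(x,\xi)$ be $|A(\xi)|$-Lipschitz in $x$, with $\Psi(0,\xi)=0$ and $\langle A^4\rangle$ bounded. Then
$$\sup_W\big|\langle\Psi(\sigma_W,\xi)\rangle_P-\langle\Psi(\sigma_W,\xi)\rangle\big|\lesssim\langle A^4\rangle^{1/4}/\sqrt\alpha+o(1).\tag{21}$$
Indeed, by (ii) the mean of the left side is at most
$$4\sqrt K\,\mathbb E\sup_w|\langle\varepsilon A\,g(w\cdot\xi)\rangle_P|\le8\sqrt K\,\mathbb E|\langle\varepsilon A\xi\rangle_P| .$$
Its variance is $O(K/P)$ by the Efron–Stein inequality.

*Every student is affine in $u$ on average.* For fixed $k,k'$ and uniformly in $W$,
$$\langle\sigma_We^{ikt+ik'u}\rangle=e^{-k'^2z(1)/2}\langle\sigma_W(1+ik'u)e^{ikt}\rangle+o(1).\tag{22}$$
To prove this, take $v\in\mathbb R^N$ and put $v_j=v\cdot b_j$ and $\delta=k'/\sqrt K$. The average $\langle e^{iv\cdot\xi+ik'u}\rangle$ factorizes over the coordinates $b_j\cdot\xi$ and their orthogonal complement. With $x$ standard normal, the $j$-th factor is $\langle e^{i\delta\varphi(x)}\rangle e^{-v_j^2/2}+R_j$, where
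$$\langle e^{i\delta\varphi(x)}\rangle=1-\tfrac12\delta^2z(1)+O(\delta^4),\qquad R_j=i\delta\langle\varphi(x)e^{iv_jx}\rangle+O(\delta^2v_j^2+|\delta|^3|v_j|).$$
The term of order $\delta^2$ in $R_j$ is quadratic in $v_j$ because $\varphi^2$ is even. Integration by parts gives
$$\langle\varphi(x)e^{ibx}\rangle=ia\,e^{-b^2/2}\int_0^b\big(e^{y^2/4}-1\big)\,dy .\tag{23}$$
This is $O(b^2)$, so $\sum_j|R_j|=O\big((1+|v|^2)/\sqrt K\big)$. All factors have modulus at most one. Expanding the product to first order in the $R_j$ thus leaves an error of at most $(\sum_j|R_j|)^2$, and
$$\langle e^{iv\cdot\xi+ik'u}\rangle=e^{-k'^2z(1)/2}\langle(1+ik'u)e^{iv\cdot\xi}\rangle+O\big((1+|v|^4)/K\big).$$
Now use
$$g(x)=\frac2\pi\int_0^\infty\sin(\omega x)\,e^{-\omega^2/2}\,\frac{d\omega}\omega\tag{24}$$
with $v=\pm\omega w_i+k\bar b$. Omitting $\omega<1/K$ changes $\sigma_W$ by $O(K^{-1/2})$ in $L^2$. Summing over the hidden units gives (22) with error $O(K^{-1/2}\log K)$.

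*The coefficient of $u$ is smooth.* By (23),
$$|\langle ue^{iv\cdot\xi}\rangle|\le K^{-1/2}e^{-|v|^2/2}\sum_j|v_j|^3e^{v_j^2/4}.$$
For $v=\pm\omega w_i+k\bar b$ we have
$$|v|\ge\big|\omega-|k|\big|,\qquad|v_j|\le\omega+|k|/\sqrt K,\qquad\sum_j|v_j|^3\le4\big(\omega^3+|k|^3/\sqrt K\big).$$
Inserting this in (24), with the same cutoff, gives
$$\limsup_{K\to\infty}\,\sup_W|\langle\sigma_Wue^{ikt}\rangle|\lesssim\int_0^\infty\omega^2e^{-\omega^2/4-(\omega-|k|)^2/2}\,d\omega\lesssim(1+k^2)\,e^{-k^2/6}.\tag{25}$$

Suppose now that (b) is false. A diagonal choice then gives training sets and students with $K\to\infty$, $\alpha\to\infty$ and $\epsilon_c\to0$, along which the errors in (20) and (21) vanish for any prescribed countable family of test functions. We may also require the law of large numbers for $(t,u)$, including fourth moments.

The empirical laws of $(\sigma_W,t,u)$ have bounded second moments. A subsequence converges to the law of a triple $(F,t,u)$, with $F$ square integrable and $t,u$ independent Gaussians as above. We keep the notation $\tau=at+u$. By uniform integrability and (21), the population averages in (22) and (25) converge to the corresponding expectations for $F$. This holds for rational $k,k'$, and the resulting relations extend to all $k,k'$ by continuity.

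By (22) and uniqueness of the Fourier transform,
$$\mathbb E[F\mid t,u]=m_0(t)+m_1(t)\,u .$$
Applying (21) to $\Psi=\min\{1,(-x\tau)_+\}$, whose population average is at most $\epsilon_c$, shows that $F\tau\ge0$ almost surely. For almost every $t$, the affine function $m_0+m_1u$ therefore vanishes where $at+u$ changes sign. That is,
$$m_0(t)=at\,m_1(t).$$
Every $\sigma_W$ is odd in $\xi$, so $\mathbb E[F\cos kt]=0$. Together with (20) this gives $\mathbb E[Fe^{ikt}]=i\lambda\,\mathbb E[\mathrm{sgn}\,\tau\,\sin kt]$. Hence $M(k)=\mathbb E[Fue^{ikt}]=z(1)\,\mathbb E[m_1e^{ikt}]$ satisfies
$$M'(k)=-\frac{\lambda z(1)}a\,\mathbb E[\mathrm{sgn}\,\tau\,\sin kt].$$
The correlation of $t$ and $\tau$ is $\varrho=\sqrt{3/\pi}$, so
$$\mathbb E[\mathrm{sgn}\,\tau\,\sin kt]=\sqrt{\frac2\pi}\,e^{-k^2/2}\int_0^{\varrho k}e^{y^2/2}\,dy\sim\sqrt{\frac2\pi}\,\frac{e^{-(1-\varrho^2)k^2/2}}{\varrho k}\qquad(k\to\infty).$$
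Since $M(k)\to0$, integration gives $M(k)\ge c\lambda k^{-2}e^{-(1-\varrho^2)k^2/2}$ for large $k$. But $(1-\varrho^2)/2\approx0.023$ is smaller than $1/6$. This contradicts (25). ∎

The two problems differ in how the residual error correlates with a single hidden unit. In regression, (16) shows that this correlation is $O(K^{-1/2})$ for every weight vector, and site symmetry gives the correct ground state. With sign labels, the teacher's own residual has a correlation of order one with units along $\bar b$. A vanishing fraction of the units can exploit it. At $\lambda=\lambda_0$, the resulting student (19) overweights $t$ near the decision boundary by the factor $1/\sqrt{3z(1)}\approx4.7$. That a quadratic cost can misclassify a realizable problem is known from constructed examples [19]. Theorem 2 shows that it does so in this standard teacher-student model, for every $\lambda$.

Some questions remain open. We have not optimized $C_0$, so Theorem 1 does not locate the specialization transition or describe the unspecialized phase. It determines the limit of the prediction error for Lipschitz or truncated quadratic losses. The untruncated formula $\epsilon_p=s^2/2$ of [1] follows for $W^\circ$, and for all ground states of bounded operator norm, because their outputs are Lipschitz in $\xi$ and have uniformly integrable squares. We have not proved it without that bound. Finally, we have not determined whether (19) is the limiting ground state for classification as $\alpha\to\infty$, nor the exact value at which $\epsilon_c$ levels off.
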